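\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\B{\mathcal B}
\newcommand\T{\mathcal T}
\newcommand\G{\mathcal G}
\newcommand\cc{\mathsf c}
\newcommand\pre{\preccurlyeq}
\DeclareMathOperator\mcg{Mod}
\DeclareMathOperator\re{Re}

\title{On the genericity of pseudo-Anosov positive braids:\\ the threshold is cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the positive braids with $n$ strands and $l$ crossings, the proportion of
pseudo-Anosov braids tends to $1$, as $n\to\infty$, if and only if
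$l/n^3\to\infty$. It tends to $0$ if $l/n^3\to0$. Hyperbolicity of the closure
has the same threshold.
\end{abstract}

\section{Introduction}

How long must a random braid be before it is likely to be pseudo-Anosov? A
conjecture going back to Thurston's work predicted that pseudo-Anosov elements
are generic in large balls of the Cayley graph. For the braid group generated by
its simple braids, Caruso \cite{Ca} obtained a positive proportion, and Caruso
and Wiest \cite{CW} obtained genericity. Choi \cite{Ch} treated all finite
generating sets of mapping class groups, and Ding and Yang \cite{DY} showed that
the convergence is exponentially fast. These theorems fix the group and let the
radius grow. They do not determine the radius, as a function of the number of
strands, at which genericity sets in. For a growing number of strands,
Robitaille and Trinh \cite{RT} proved that almost all simple braids have
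positive entropy.

We determine this radius for the uniform measure on positive braids with a given
number of crossings, the model studied in \cite{GG,GT,AGJM}. Let $p(n,l)$ be the
proportion of pseudo-Anosov braids among the positive braids with $n$ strands
and $l$ crossings. Our result is the following (see
Proposition~\ref{prop:below} and Theorem~\ref{theo:main}).

\begin{theo*}
There are absolute constants $c,C>0$ such that, for all large enough $n$ and all $l$,
\[ c\,e^{-20\,l/n^3}\;\leqslant\;1-p(n,l)\;\leqslant\;C\,e^{-c\,l/n^3}. \]
Moreover, $p(n,l)\to0$ if $n\to\infty$ and $l/n^3\to0$.
\end{theo*}

The standard half-twists generate the mapping class group of the punctured disk
as a monoid, so this also gives the threshold for balls in the corresponding
directed Cayley graph of the whole group (Corollary~\ref{cor:ball}). The closure
of a random positive braid is split below the threshold and hyperbolic above it
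(Corollary~\ref{cor:link}). We do not determine the threshold for the symmetric
generating set $\{\sigma_i^{\pm1}\}$, for which no formula for the growth series
is available. We expect it to be $n^3$ too.

The proof has three steps. From the growth series we deduce that a word for a
typical braid travels from one side of the disk to the other on the time scale
$n^3$, and makes many more journeys that stop a little short of the sides. We
then show that a bounded pattern, called a clasp, occurs along these journeys
often enough to connect all the strands. Finally, we prove a criterion, with
constants independent of $n$, by which almost every braid whose strands are well
connected by clasps is pseudo-Anosov. Detecting the Nielsen--Thurston type by
subwords of a normal form is the idea of \cite{Ca}. The subwords used there
involve all $n$ strands, and such words are too rare for our purpose. A clasp
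involves three.

Random braids can also be produced by a random walk, and genericity for fixed $n$
is then due to Maher \cite{Mah} and Sisto \cite{Si}. The exponent $3$ comes from
counting braids rather than words. A random word contains every generator after
about $n\log n$ letters, whereas we shall see that almost every positive braid
with $o(n^3)$ crossings omits one.

\section{Definitions}

The letters $c,C$ denote positive absolute constants which may change from line
to line, and $f\asymp g$ means $cg\leqslant f\leqslant Cg$. The number of strands
$n$ is always larger than a suitable absolute constant.

\subsection{Garside structure}

We refer to \cite{EM,De} for the following facts. Let $\B_n^+$ be the positive
braid monoid, with generators $\sigma_1,\dots,\sigma_{n-1}$, half-twist $\Delta$
and prefix order $\pre$. We write $|\beta|$ for the number of crossings of
$\beta$. The prefixes of $\Delta$ are the \emph{simple} braids, and they are
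determined by their permutations. A simple braid is a prefix of
$\sigma_i^{-1}\Delta$ if and only if $\sigma_i$ is not a prefix of it, that is,
if and only if its strands starting at $i$ and $i+1$ do not cross.

The \emph{head} $H(\beta)=\beta\wedge\Delta$ is the greatest simple prefix of
$\beta$. It satisfies $H(uv)=H(uH(v))$, so $H(v')\pre H(v)$ implies
$H(uv')\pre H(uv)$. For distinct generators $\sigma,\tau$ and positive $v$,
\begin{equation}\label{eq:div}
\tau\pre\sigma v\iff
\begin{cases}\tau\sigma\pre v&\text{if $\sigma,\tau$ are adjacent,}\\
\tau\pre v&\text{otherwise.}\end{cases}
\end{equation}

Let $N_n(l)$ be the number of positive $n$-braids with $l$ crossings, and let
$Z_n(x)=\sum_lN_n(l)x^l$, with $Z_0=Z_1=1$. More generally, the \emph{series} of
a set of braids is $\sum x^{|\beta|}$. For a set $I$ of generators, every
positive braid is uniquely a product $uv$, where $u$ lies in the submonoid
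generated by $I$ and $v$ has no prefix in $I$. The series of these braids $v$ is
therefore $Z_n$ divided by the series of the submonoid.

\begin{defi}[normal word]
A positive word is \emph{normal} if it is the lexicographically least word
representing its braid, for the order $\sigma_1<\sigma_2<\cdots$ (see \cite{GG}).
Equivalently, no suffix beginning with $\sigma_i$ represents a braid with a
prefix $\sigma_j$, $j<i$. We denote by $\T$ the set of normal words which are
empty or begin with $\sigma_{n-1}$.
\end{defi}

Subwords of normal words are normal. In a normal word, \emph{the index drops by
at most one from each letter to the next}. The words of $\T$ represent the braids
with no prefix among $\sigma_1,\dots,\sigma_{n-2}$, so $\T$ has series
$Z_n/Z_{n-1}$.

\subsection{Curves in the punctured disk}

The braid group $\B_n$ acts on the left on the isotopy classes of essential
simple closed curves in the $n$-punctured disk $D_n$, through
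$\mcg(D_n)=\B_n/\langle\Delta^2\rangle$. A braid is pseudo-Anosov if and only if
none of its nonzero powers fixes a curve. Two curves \emph{cross} if they cannot
be made disjoint. Let $\cc_i$ be the round curve enclosing the punctures $i$ and
$i+1$, so that $\sigma_i^2$ is the Dehn twist about $\cc_i$. A \emph{chain} is an
image of $\nu=\{\cc_1,\dots,\cc_{n-1}\}$ under a braid. Every curve crosses some
curve of every chain.

Let $X,Y$ be chains, or curves crossing a curve $\gamma$. We denote by
$d_\gamma(X,Y)$ the diameter of the union of their projections to the annulus
about $\gamma$ \cite{MM}. It is equivariant and satisfies the triangle
inequality. There is an integer $B\geqslant1$, \emph{independent of $n$}, with
the following properties.
\begin{enumerate}[(P1)]
\item $d_\gamma(X,X)\leqslant B$, and $d_\gamma(X,T_\gamma^mX)\geqslant|m|-B$ for
the Dehn twist $T_\gamma$.
\item If $\gamma,\gamma'$ cross and $d_\gamma(X,\gamma')>B$, then $X$ crosses
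$\gamma'$ and $d_{\gamma'}(X,\gamma)\leqslant B$.
\item Given $X,Y$, only finitely many $\gamma$ satisfy $d_\gamma(X,Y)>B$.
\end{enumerate}
For (P1) see \cite{MM}. Property (P2) is Behrstock's inequality \cite{Be}, with
a uniform constant due to Leininger. Both (P2) and (P3) are proved for curves,
with absolute constants, in \cite[Section~5]{BBF}. They extend to chains because
two curves of a chain meet at most twice, and so have uniformly close projections.

\section{Properties of the positive braid monoid}

\subsection{The growth series}

Put $\mu_m=1/Z_m$. Inclusion-exclusion on the generators dividing a braid gives
Bronfman's formula (see \cite{FG}):
\[ \sum_{m\geqslant0}\mu_m(x)y^m=\frac1{\Theta(x,y)},\qquad
\Theta(x,y)=\sum_{k\geqslant0}(-1)^kx^{k(k-1)/2}y^k. \]
The relation between the partial theta function $\Theta$ and the limit of the
growth rates is studied in \cite{FG,Pr}. We need estimates that are uniform in
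both $m$ and $l$. Following Sokal \cite[Lemma~2.1]{So}, we start from Heine's
identity. With $(a;x)_k=\prod_{j=0}^{k-1}(1-ax^j)$, it states that for $|x|<1$
and $|xy|<1$,
\[ \Theta=(x;x)_\infty(xy;x)_\infty\,\bigl(F(x,y)-y\bigr),\qquad
F=1+\sum_{k\geqslant1}\frac{x^k}{(x;x)_k\,(xy;x)_{k-1}}. \]
The series $F=1+x+\cdots$ has nonnegative coefficients. For $0<x<1$, the function
$F(x,y)/y$ is strictly convex on $0<y<1/x$ and tends to infinity at both ends.
Its minimum is continuous and increasing in $x$, tends to $0$ with $x$, and
exceeds $1$ for $x>1/2$. Let $x_*$ be the value for which the minimum is $1$, and
let $y_*$ be the point where it is then attained. At $(x_*,y_*)$ we have
$F=y_*$, $F_y=1$ and $F_{yy}>0$.

If $|x|\leqslant x_*$, $x\neq x_*$ and $|y|=y_*$, then $|F|<y_*$. By Rouch\'e's
theorem, $\Theta(x,\cdot)$ has a single zero $y(x)$ in $|y|\leqslant y_*$, and
this zero is simple and interior. Iterating $y=F(x,y)$ shows that
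$y(x)=1+x+\cdots$ has nonnegative coefficients. We put $y(x_*)=y_*$. With
$A(x)=-y(x)\Theta_y(x,y(x))$, the residue theorem gives
\begin{equation}\label{eq:one}
\mu_m(x)=A(x)^{-1}y(x)^{-m}+O(y_*^{-m}),
\end{equation}
uniformly on a neighbourhood of any compact subset of
$\{|x|\leqslant x_*\}\setminus\{x_*\}$.

For $|y|\leqslant y_*$ and $y\neq y_*$, the quotient $(F(x_*,y)-y_*)/(y-y_*)$ has
modulus less than $F_y(x_*,y_*)=1$. Hence, for some $y_1>y_*$, the only zero of
$\Theta(x_*,\cdot)$ in $|y|\leqslant y_1$ is the double zero $y_*$. For $x$ in a
small disk $V$ about $x_*$, Weierstrass preparation gives, near $\zeta=\log y_*$,
\[ \Theta(x,e^\zeta)=\bigl((\zeta-\eta)^2-\omega^2\bigr)U(x,\zeta). \]
Here $\eta$ and $\omega^2$ are analytic in $x$ and real for real $x$, and
$U(x_*,\log y_*)>0$. We choose $\re\omega\geqslant0$. The identity
$2x\Theta_x=y^2\Theta_{yy}$ gives $x_*(\omega^2)'(x_*)=-1$. So, with
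$z=\log(x_*/x)$,
\[ \omega^2=z+O(z^2),\qquad \eta=\log y_*+O(z). \]
The residues at the two zeros $e^{\eta\pm\omega}$ give, uniformly on $V$,
\begin{equation}\label{eq:two}
\mu_m(x)=G(x)\,e^{-m\eta}\,\frac{\sinh\bigl((m+\alpha(x))\omega\bigr)}{\omega}
+O(y_1^{-m}).
\end{equation}
Here $G=(U_+U_-)^{-1/2}$ and $\alpha=\log(U_+/U_-)/2\omega$, where
$U_\pm=U(x,\eta\pm\omega)$. Both are even in $\omega$, hence analytic in $x$.

\begin{lem}\label{lem:growth}
For large $m$ there is a number $x_m$ with $x_m-x_*\asymp m^{-2}$ such that:
\begin{enumerate}[\rm(i)]
\item $\log(x_{m-1}/x_m)\sim2\pi^2/m^3$.
\item $Z_m(x)\asymp y_*^m/\bigl(m^3(x_m-x)\bigr)$ for $x_*\leqslant x<x_m$.
Also $Z_m(x_*)\asymp y_*^m/m$ for all $m\geqslant1$.
\item $N_m(l)=y_*^m\,m^{-3}x_m^{-l}\bigl(K_0+o(1)+O(e^{-l/m^2})\bigr)$ as
$m\to\infty$, uniformly in $l\geqslant0$, for a constant $K_0>0$.
\end{enumerate}
\end{lem}

\begin{proof}
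By \eqref{eq:two}, locally uniformly in $u\in\mathbb C$,
\begin{equation}\label{eq:scale}
m^{-1}y_*^m\,\mu_m\bigl(x_*(1+u/m^2)\bigr)\longrightarrow
G(x_*)\,\frac{\sin\sqrt u}{\sqrt u}.
\end{equation}
Consider the disk $|x|\leqslant R_m=x_*(1+2\pi^2/m^2)$. Outside $V$, formula
\eqref{eq:one} gives $|Z_m|\leqslant Cy_*^me^{-cm}$. Inside $V$ we have
$\re z\geqslant-2\pi^2/m^2$. So, if $V$ is small and $m|\omega|$ exceeds a large
constant, then $\re\omega\geqslant|\omega|/2$, and \eqref{eq:two} gives
$|Z_m|\leqslant Cy_*^m|\omega|e^{-m|\omega|/4}$. On the rest of the disk,
\eqref{eq:scale} applies, with $\re u\leqslant2\pi^2$. By Hurwitz's theorem,
$\mu_m$ has exactly one zero $x_m$ in the disk. It is simple and real, and it
corresponds to $u\to\pi^2$. The same estimates show that
\begin{equation}\label{eq:circle}
|Z_m(re^{i\varphi})|\leqslant Cy_*^m\,m^{-1}e^{-cm\sqrt{|\varphi|}}
\qquad(r\in\{x_*,R_m\},\ |\varphi|\leqslant\pi).
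\end{equation}

At $x_m$, formula \eqref{eq:two} gives $(m+\alpha)\omega=\pm i\pi+O(e^{-cm})$.
Hence $\log(x_m/x_*)=\pi^2/(m+\alpha(x_*))^2+O(m^{-4})$, which implies (i).
Statement (ii) follows from \eqref{eq:scale} after dividing out the simple zero.
For small $m$ we only need $Z_m(x_*)<\infty$, which holds because $Z_m$ increases
with $m$. For (iii), apply Cauchy's formula on $|x|=R_m$. By \eqref{eq:scale},
the pole $x_m$ gives the main term, with $K_0=2\pi^2/G(x_*)$. By
\eqref{eq:circle}, the integral is $O(y_*^mm^{-3}R_m^{-l})$.
\end{proof}

\begin{lem}\label{lem:extract}
Let $E$ be a series with nonnegative coefficients, let
$0\leqslant\varepsilon\leqslant1$ and let $l\geqslant n^3$. The coefficient of
$x^l$ in $Z_{n-1}E$ is at most
$Ce^{-\varepsilon l/n^3}E(x_ne^{\varepsilon/n^3})\,N_n(l)$.
\end{lem}

\begin{proof}
Put $x=x_ne^{\varepsilon/n^3}\leqslant x_{n-1}$. By Lemma~\ref{lem:growth}(iii),
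$N_{n-1}(l-j)\leqslant Cy_*^nn^{-3}x^{j-l}$ for $0\leqslant j\leqslant l$, and
$N_n(l)\geqslant cy_*^nn^{-3}x_n^{-l}$.
\end{proof}

\begin{lem}\label{lem:ratio}
Consider a sequence of pairs $(n,l)$ with $n\to\infty$ and
$n-1\leqslant l=o(n^3)$. There is $\xi\in(0,x_*]$ such that, along a subsequence,
\[ N_{n-k}(l-j)/N_n(l)\longrightarrow\xi^jy(\xi)^{-k}
\qquad\text{for all fixed }j,k\geqslant0. \]
\end{lem}

\begin{proof}
We may assume that $l/n^2\to b\in[0,\infty]$. If $b=\infty$, then
Lemma~\ref{lem:growth} gives the result with $\xi=x_*$.

If $0<b<\infty$, apply Cauchy's formula with $x=x_*e^{-iu/n^2}$. By
\eqref{eq:scale}, \eqref{eq:circle} and dominated convergence,
\[ n^3y_*^{k-n}x_*^{l-j}N_{n-k}(l-j)\longrightarrow
\frac1{2\pi G(x_*)}\int_{\mathbb R}\frac{\sqrt{iu}}{\sinh\sqrt{iu}}\,e^{ibu}\,du. \]
The fraction in the integral equals $\prod_{q\geqslant1}(1+iu/\pi^2q^2)^{-1}$.
The limit is thus a positive multiple of the density at $b$ of a sum of
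independent exponential variables, and this density is positive. So $\xi=x_*$
works again.

If $b=0$, we use the saddle point $r\in(0,x_*)$ defined by $nry'(r)/y(r)=l$. It
is bounded away from $0$. Put $\rho=\sqrt{\log(x_*/r)}$. Since
$\log y=\eta-\omega$ on $V$, we have $\rho\asymp n/l$, so $n\rho\to\infty$. By
\eqref{eq:one} and \eqref{eq:two}, uniformly on $|x|=r$,
\[ Z_{n-k}(x)=(1+o(1))\,A(x)\,y(x)^{n-k}, \]
and $|A|\asymp|\omega|$ on $V$. We also have
\[ |y(re^{i\varphi})|\leqslant
y(r)\exp\bigl(-c\min(\varphi^2/\rho^3,\sqrt{|\varphi|})\bigr). \]
For small $\rho$ and $\varphi$, this follows from $\log y=\eta-\omega$, since
$\re\sqrt{\rho^2-i\varphi}-\rho$ has the order of the minimum and the other terms
are of smaller order. Otherwise it follows from the nonnegativity of the
coefficients of $y=1+x+\cdots$.

Let $s^2=n\,(x\partial_x)^2\log y\,|_{x=r}\asymp n/\rho^3$, and put
$\varphi=u/s$. The Cauchy integrand $A(x)y(x)^{n-k}x^{j-l}$, divided by its value
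at $r$, tends to $e^{-u^2/2}$, because the cubic Taylor remainder is
$O(n\rho^{-5}s^{-3})=o(1)$. It is dominated by
$C(1+|u|)e^{-c\min(u^2,\sqrt{|u|})}$. Hence
$N_{n-k}(l-j)\sim A(r)y(r)^{n-k}r^{j-l}/(s\sqrt{2\pi})$, and we take for $\xi$ a
limit point of $r$.
\end{proof}

\subsection{Sweeps}

Let $1\leqslant k\leqslant n/4$. Call $\sigma_i$ \emph{low} if $i\leqslant k$ and
\emph{high} if $i\geqslant n-k$. Given a word $t$, delete all its other letters,
and let $S_k(t)$ be the number of times a high letter is then followed by a low
one. This is the number of \emph{$k$-sweeps} of $t$.

\begin{lem}\label{lem:sweeps}
At $x=x_ne^{k/n^3}$, the series of $\{t\in\T: S_k(t)=S\}$ is at most $(Ck)^{2S+1}$.
\end{lem}

\begin{proof}
We use a variant of Dehornoy's alternating decompositions \cite{De}. The braid
$t$ is a product $w_1\cdots w_{2S+1}$ in which the odd factors have no low letter
and the even factors have no high letter. Among all such factorizations, choose
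one for which $(|w_1|,|w_2|,\dots)$ is lexicographically greatest.

Let $\sigma_j\pre w_q$ with $q\geqslant2$. Then $\sigma_j$ is not allowed in
$w_{q-1}$, for otherwise we could move it there. Nor does it commute with all the
letters allowed in $w_{q-1}$. Otherwise we could move it to $w_{q-2}$ if
$q\geqslant3$, and it would be a prefix of $t$ other than $\sigma_{n-1}$ if
$q=2$. So $j=k$ if $q$ is even, and $j=n-k$ if $q$ is odd. The only generator
which can be a prefix of $w_1$ is $\sigma_{n-1}$. The series is therefore at most
\[ \frac{Z_{n-k}}{Z_{n-k-1}}\left(\frac{Z_{n-k}}{Z_k\,Z_{n-2k}}\right)^{2S}. \]
By Lemma~\ref{lem:growth}, $Z_{n-j}(x)\asymp y_*^{n-j}/k$ for
$k\leqslant j\leqslant2k$, and $Z_k(x)\geqslant Z_k(x_*)\geqslant cy_*^k/k$.
\end{proof}

\subsection{Modifying a normal word}

\begin{lem}\label{lem:head}
Let $\sigma$ be a generator, let $v$ be positive, and write
$H(\sigma^2v)=\sigma g$. Then
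\[ H(\sigma^ev)=H(\sigma^2v)\pre H(\sigma v)\qquad\text{for all }e\geqslant2. \]
Moreover $g\pre v$, and $g$ is the greatest simple prefix of $\sigma^2v$ which
does not have $\sigma$ as a prefix.
\end{lem}

\begin{proof}
Let $h=H(\sigma v)$. Since $H(\sigma^2v)=\sigma h\wedge\Delta$, the braid
$g=h\wedge\sigma^{-1}\Delta$ is the greatest prefix of $h$ which does not have
$\sigma$ as a prefix. In particular $g\neq h$, so $gs\pre h$ for some generator
$s$. By maximality, the crossing $s$ is that of the two strands which $\sigma$
would cross. The simple braids $gs$ and $\sigma g$ thus have the same
permutation, and $\sigma g=gs\pre h\pre\sigma v$. This gives
$H(\sigma^2v)\pre H(\sigma v)$ and the assertions about $g$. Replacing $v$ by
$\sigma v$ replaces $h$ by $gs$ and leaves $g$ unchanged, which gives the equality.
\end{proof}

\begin{lem}\label{lem:moves}
A normal word remains normal after either of the following replacements:
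\begin{enumerate}[\rm(i)]
\item a subword $\sigma_i^e$ by $\sigma_i^{e'}$, where $e,e'\geqslant2$;
\item a letter $\sigma_i$, $i\geqslant2$, by $\sigma_i^2\sigma_{i-1}^2\sigma_i^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Normality depends only on the heads of the suffixes, so (i) follows from
Lemma~\ref{lem:head}. For (ii), put $\sigma=\sigma_i$ and $\tau=\sigma_{i-1}$,
and let $\sigma v$ be the suffix beginning with the given letter. It has no
prefix $\sigma_j$ with $j<i$. It is replaced by $v'=\sigma^2\tau^2\sigma^2v$. By
\eqref{eq:div}, no $\sigma_j$ with $j\leqslant i-2$ is a prefix of a suffix
beginning at one of the six new letters. Also by \eqref{eq:div},
\[ \tau\pre v'\ \Longrightarrow\ \tau\pre\sigma\tau^2\sigma^2v
\iff\sigma\pre\tau\sigma^2v\iff\tau\pre\sigma v, \]
and the last relation is false. So these six suffixes satisfy the condition of
normality.

For the longer suffixes, it is enough to prove $H(v')\pre H(\sigma v)$. Write
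$H(v')=\sigma g'$ and $H(\sigma^2v)=\sigma g$. The braid $g'$ is a simple prefix
of $v'$, and neither $\sigma$ nor $\tau$ is a prefix of it. Three applications of
Lemma~\ref{lem:head} give successively $g'\pre\tau^2\sigma^2v$,
$g'\pre\sigma^2v$ and $g'\pre g$. Hence $H(v')\pre\sigma g\pre H(\sigma v)$.
\end{proof}

\section{Genericity of pseudo-Anosov braids}

\subsection{Below the threshold}

\begin{prop}\label{prop:below}
If $n\to\infty$ and $l=o(n^3)$, the proportion of positive $n$-braids with $l$
crossings which omit some generator tends to $1$. In particular, $p(n,l)\to0$.
\end{prop}

\begin{proof}
We may assume $l\geqslant n-1$ and pass to a subsequence as in
Lemma~\ref{lem:ratio}. Let $Z_k^\circ$ be the series of the positive $k$-braids
which use every generator, with $Z_1^\circ=1$. The $n$-braids whose first omitted
generator is $\sigma_k$ have series $Z_k^\circ Z_{n-k}$. By Fatou's lemma, the
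lower limit of our proportion is at least
$Q=\sum_{k\geqslant1}Z_k^\circ(\xi)y(\xi)^{-k}$. Splitting braids at all their
omitted generators gives
\[ \sum_{j\geqslant0}Q^j=\sum_{m\geqslant0}Z_m(\xi)y(\xi)^{-m}. \]
The right-hand side diverges, by \eqref{eq:one} if $\xi<x_*$ and by
Lemma~\ref{lem:growth}(ii) if $\xi=x_*$. So $Q\geqslant1$. Finally, a braid which
omits a generator fixes a round curve.
\end{proof}

\subsection{A criterion independent of the number of strands}

Put $K=100B$. A \emph{syllable} of a word is a maximal subword of the form
$\sigma_i^e$.

\begin{defi}[clasp]
A \emph{clasp} of a positive word consists of four consecutive syllables, none of
them the first or last syllable of the word, of the form
\[ \sigma_{i-1}^{a}\,\sigma_i^{K}\,\sigma_{i-1}^{400K-a-b}\,\sigma_i^{b},\qquad
a\in\{2K,3K,\dots,73K\},\quad b\in\{74K,75K,\dots,145K\}. \]
Its \emph{triple} is the set of three strands which it involves. Two words are
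\emph{equivalent} if they differ only in the parameters $(a,b)$ of their clasps.
\end{defi}

The four exponents lie in disjoint ranges. So distinct clasps share no syllable,
and changing parameters neither creates nor destroys a clasp. It also preserves
the length of the word and, since the exponents are even, all the triples. In a
uniformly random word of an equivalence class, the parameters are independent,
each uniform among $72$ values.

For a set $\G$ of clasps of a word, put
\[ W(\G)=\sum_P3^{-e(P)}. \]
Here $P$ runs over the unordered partitions of the strands into two nonempty
parts, and $e(P)$ is the number of clasps of $\G$ whose triple meets both parts.
Adding clasps can only decrease $W$.

\begin{prop}\label{prop:criterion}
Suppose that the list of clasps of a word is divided into an initial part $\G_1$
and a final part $\G_2$. Then the proportion of words in its equivalence class
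which are not pseudo-Anosov is at most $W(\G_1)+W(\G_2)$.
\end{prop}

The use of random outer syllables to prevent cancellation is in the spirit of
Gou\"ezel's pivoting \cite{Go}. Property (P2) is propagated along a sequence of
subsurfaces as in \cite{CLM}.

\begin{proof}
Let $\beta=w_1w_2$ be a uniformly random word of the class, cut between $\G_1$
and $\G_2$. For $m\in\mathbb Z$, put $\nu_{2m}=\beta^m\nu$ and
$\nu_{2m+1}=\beta^mw_1\nu$.

\emph{Good clasps.} Consider a clasp of $\G_j$, where $j\in\{1,2\}$. Let $g$ and
$g'$ be the prefixes of $\beta$ ending just before and just after it. Its four
syllables twist about the curves
\[ \delta_1=g\cc_{i-1},\quad\delta_2=g\sigma_{i-1}^a\cc_i,\quad
\delta_3=g'\sigma_i^{-b}\cc_{i-1},\quad\delta_4=g'\cc_i. \]
Consecutive curves cross. By (P1), both $d_{\delta_2}(\delta_1,\delta_3)$ and
$d_{\delta_3}(\delta_2,\delta_4)$ are at least $49B$. Call the clasp \emph{good}
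if
\[ d_{\delta_1}(X,\delta_2)>B\ \text{ for }X\in\{\nu_{j-2},\nu_{j-1}\},\qquad
d_{\delta_4}(Y,\delta_3)>B\ \text{ for }Y\in\{\nu_j,\nu_{j+1}\}. \]
For a good clasp, (P2) gives $d_{\delta_2}(X,\delta_1)\leqslant B$ and then
$d_{\delta_3}(X,\delta_2)\leqslant B$. In the same way,
$d_{\delta_3}(Y,\delta_4)\leqslant B$ and $d_{\delta_2}(Y,\delta_3)\leqslant B$.
So each $\gamma\in\{\delta_2,\delta_3\}$ satisfies
\begin{equation}\label{eq:good}
d_\gamma(\nu_{j-2},\nu_{j-1})\leqslant2B,\qquad
d_\gamma(\nu_{j-1},\nu_j)\geqslant47B,\qquad
d_\gamma(\nu_j,\nu_{j+1})\leqslant2B.
\end{equation}

Condition on the other word $w_{3-j}$. The two chains $g^{-1}X$ then depend only
on the earlier clasps of $\G_j$. By (P1), each of them satisfies
$d_{\cc_{i-1}}(g^{-1}X,\sigma_{i-1}^a\cc_i)\leqslant B$ for at most one value of
$a$. Revealing the clasps from left to right, we see that the first condition
fails at $m$ given clasps with probability at most $36^{-m}$. Revealing them from
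right to left gives the same bound for the second condition. If none of $m$ given
clasps is good, we can assign to each a condition which fails there, and one of
the two conditions is used at least $m/2$ times. This event therefore has
probability at most $2^m36^{-m/2}=3^{-m}$.

Consequently, outside an event of probability at most $W(\G_1)+W(\G_2)$, every
partition of the strands into two parts separates the triple of a good clasp of
$\G_1$, and also that of a good clasp of $\G_2$. We assume this from now on, and
prove that $\beta$ is pseudo-Anosov.

\emph{No periodic curve.} For $j=1,2$, let $\mathcal C_j$ be the set of curves
$\delta_2,\delta_3$ of the good clasps of $\G_j$. Extend this to $j\in\mathbb Z$
by $\mathcal C_{j+2}=\beta\mathcal C_j$. Then \eqref{eq:good} holds for all $j$
and all $\gamma\in\mathcal C_j$. Every curve crosses some curve of each
$\mathcal C_j$. Indeed, it divides the punctures into two parts, and some curve
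of $\mathcal C_j$ encloses exactly one puncture of each part.

If $\gamma\in\mathcal C_j$ crosses $\gamma'\in\mathcal C_{j+1}$, then
\begin{equation}\label{eq:order}
d_\gamma(\gamma',\nu_j)\leqslant3B\qquad\text{and}\qquad
d_{\gamma'}(\gamma,\nu_j)\leqslant3B.
\end{equation}
Indeed, if the first inequality failed, then by \eqref{eq:good} we could apply
(P2) to both $\nu_j$ and $\nu_{j+1}$. This would give
$d_{\gamma'}(\nu_j,\nu_{j+1})\leqslant2B$, contrary to \eqref{eq:good}. The
second inequality is symmetric.

Suppose that $\beta^m$ fixes a curve $\lambda$, with $m\geqslant1$. Choose
$\gamma_0\in\mathcal C_0$ crossing $\lambda$. By \eqref{eq:good}, one of
$d_{\gamma_0}(\lambda,\nu_0)$ and $d_{\gamma_0}(\lambda,\nu_{-1})$ exceeds $4B$.
The two cases are exchanged by reversing the indices, so assume the first. For
$j\geqslant0$, choose $\gamma_{j+1}\in\mathcal C_{j+1}$ crossing $\gamma_j$. By
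(P2), \eqref{eq:order} and \eqref{eq:good}, if $d_{\gamma_j}(X,\nu_j)>4B$, then
$X$ crosses $\gamma_{j+1}$ and
\[ d_{\gamma_{j+1}}(X,\nu_j)\leqslant4B,\qquad d_{\gamma_{j+1}}(X,\nu_{j+1})>4B. \]
We iterate this implication in three ways. With $X=\lambda$, it gives
$d_{\gamma_j}(\lambda,\nu_{j-1})\leqslant4B$ for all $j\geqslant1$. With
$X=\gamma_j$, starting at the index $j+1$ by \eqref{eq:order}, it shows that
$\gamma_j$ crosses all the later curves, so the $\gamma_j$ are distinct. In the
reverse direction, with $X=\nu_M$, it gives
$d_{\gamma_j}(\nu_M,\nu_j)\leqslant4B$ for $1\leqslant j\leqslant M$. Hence
$d_{\gamma_j}(\lambda,\nu_M)\geqslant39B$ for $M$ distinct curves. But when $2m$
divides $M$, the pair $(\lambda,\nu_M)$ is the image of $(\lambda,\nu)$ under a
power of $\beta$. For large $M$, this contradicts (P3).
\end{proof}

\subsection{Clasps connect the strands}

For a word $t$, let $W(t)$ be the value of $W$ on the set of all its clasps. For
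a family $\G$ of triples of strands, let $\kappa(\G)$ be the number of connected
components of the hypergraph which it defines on the strands, minus one. Adding a
triple lowers $\kappa$ by $0$, $1$ or $2$. The following lemma is a version of an
inequality of Samorodnitsky \cite{Sa}.

\begin{lem}\label{lem:cuts}
Let $\G'$ be obtained from a set of clasps $\G$ by deleting each clasp
independently with probability $1/2$. Then
$\min(1,W(\G))\leqslant\mathbb E\,\kappa(\G')$.
\end{lem}

\begin{proof}
Write $\mathbb E_q$ for the expectation when the probability of deletion is $q$.
Counting the partitions which separate no remaining triple gives
$1+W(\G)=\mathbb E_{1/3}\,2^\kappa$. For any function $f$ of a subset which
increases by an amount in $[0,2]$ at each deletion, we have
$\log_2\mathbb E_{1/3}\,2^f\leqslant\mathbb E_{1/2}\,f$. Indeed, by induction on
the number of elements, this reduces to $\log_2\bigl((2+2^d)/3\bigr)\leqslant d/2$
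for $d\in[0,2]$. Here the left side is convex, and equality holds at both ends.
Finally, $\min(1,W)\leqslant\log_2(1+W)$.
\end{proof}

In the rest of this subsection, $k$ runs over the powers of two with
$1\leqslant k\leqslant n/4$.

\begin{lem}\label{lem:sprinkle}
For $x_*\leqslant x<1$,
\[ \sum_{t\in\T}x^{|t|}\min(1,W(t))\leqslant
\sum_{t\in\T}x^{|t|}\min\Bigl(1,\sum_k8k\,e^{-cS_k(t)/\sqrt k}\Bigr). \]
\end{lem}

\begin{proof}
For $i\geqslant2$, put
\[ \Gamma_i=\sigma_i^3\,\sigma_{i-1}^{2K}\sigma_i^K\sigma_{i-1}^{324K}
\sigma_i^{74K}\,\sigma_{i-1}^2\sigma_i^2. \]
This word contains a clasp, has the same permutation as $\sigma_i$, and has a
length $L$ which is an absolute constant. By Lemma~\ref{lem:moves}, replacing a
letter $\sigma_i$ by $\Gamma_i$ preserves $\T$.

\emph{Comparison with independent choices.} A \emph{marking} of $t$ is a set of
pairwise disjoint occurrences of words $\Gamma_i$. Let $M(t)\geqslant1$ be the
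number of markings, and give each marked word the weight $x^{|t|}/M(t)$.
Contracting each marked $\Gamma_i$ to $\sigma_i$ encodes a marked word by a word
$v$, its \emph{skeleton}, and a set $J$ of letters of $v$ of index at least $2$.
To such a letter $\sigma_i$ we attach the triple of strands then in positions
$i-1,i,i+1$. For a letter of $J$, this is the triple of the corresponding clasp.

Fix $v$, and choose $J$ with probability proportional to the weight. Adding a
letter to $J$ keeps the word in $\T$. It multiplies $M$ by at most $4^L$, since
fewer than $2L$ occurrences can meet the inserted word. So it multiplies the
weight by at least $(x_*/4)^L$. Each letter of index at least $2$ therefore
belongs to $J$ with probability at least an absolute constant $q>0$,
conditionally on the other letters. Revealing the letters one by one, we can
couple $J$ to contain a set in which they occur independently with probability
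$q$. By Lemma~\ref{lem:cuts},
\begin{equation}\label{eq:skeleton}
\mathbb E\bigl(\min(1,W(t))\mid v\bigr)\leqslant\mathbb E\,\kappa(J'),
\end{equation}
where $J'$ contains each such letter independently with probability $q/2$.

\emph{One sweep.} Let $S_k^*$ be the maximum of $S_k(t)$ over the marked words
with skeleton $v$. Then $v$ contains $S_k^*$ disjoint subwords, each beginning
with an index at least $n-k$ and ending with an index at most $k+1$. Since
$\Gamma_i$ begins and ends with $\sigma_i$, the index in $v$ drops by at most one
at each step. Take one of these subwords. For $k+1\leqslant j<n-k$, it contains
$\sigma_j$, and the letters before the first $\sigma_j$ have larger index. The
triple of this $\sigma_j$ thus contains a strand, in position $j-1$, which lies
in no earlier triple of the subword. Hence the triples of the subword alone
satisfy
\[ \kappa\leqslant(n-1)-2-(n-2k-1)=2k-2. \]

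Suppose that a family of triples has \emph{excess} $d=\max(0,\kappa-2k+2)$. We
can choose successively $\lceil d/2\rceil$ letters of the subword, each of which
lowers $\kappa$. Each still lowers $\kappa$ if only some of its predecessors have
been added. So adding each letter of the subword independently with probability
$q'$ leaves an expected excess of at most $(1-q'/2)d$.

\emph{All sweeps.} Put $q_k=q/(8\sqrt k)$. Since $\sum_kq_k\leqslant q/2$, we can
take $J'$ to contain independent random sets of densities $q_k$, one for each
$k$. Add these sets in decreasing order of $k$, using at the stage $k$ the
$S_k^*$ disjoint subwords in turn. Let $d_k$ be the expected excess after this
stage, and let $\rho_k=(1-q_k/2)^{S_k^*}$. Then $d_k\leqslant\rho_k(2k+d_{2k})$,
and for the largest $k$ we have $d_k\leqslant\rho_kn\leqslant8k\rho_k$. Hence
\[ \mathbb E\,\kappa(J')\leqslant d_1\leqslant\sum_k8k\rho_k. \]
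We insert this in \eqref{eq:skeleton}, use $S_k^*\geqslant S_k(t)$, and sum over
the skeletons.
\end{proof}

The series of $\T$ diverges at $x_n$. The next proposition says that the poorly
connected words have a larger radius of convergence.

\begin{prop}\label{prop:key}
There is an absolute constant $\varepsilon\in(0,1]$ such that, for
$x=x_ne^{\varepsilon/n^3}$,
\[ \sum_{t\in\T}x^{|t|}\min(1,W(t))\leqslant C. \]
\end{prop}

\begin{proof}
Let $\T_j$ be the set of $t\in\T$ with $jn^3\leqslant|t|<(j+1)n^3$. Evaluating
$Z_n/Z_{n-1}$ at $x_ne^{-1/((j+1)n^3)}$ by Lemma~\ref{lem:growth}, we get
\begin{equation}\label{eq:mass}
\sum_{t\in\T_j}x_n^{|t|}\leqslant C(j+1).
\end{equation}
Let $j\geqslant1$, and put $S=\theta kj/\log(2k)$ for a small absolute constant
$\theta>0$. By Lemma~\ref{lem:sweeps}, the words of $\T_j$ with
$S_k(t)\leqslant S$ contribute at most
$2e^{-kj}(Ck)^{2S+1}\leqslant Ck\,e^{-kj/2}$ to this sum. For the other words we
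use \eqref{eq:mass}. This gives
\[ \sum_{t\in\T_j}x_n^{|t|}\sum_k8k\,e^{-cS_k(t)/\sqrt k}
\leqslant C\sum_k\Bigl(k^2e^{-kj/2}+jk\,e^{-cj\sqrt k/\log(2k)}\Bigr)
\leqslant Ce^{-c_0j} \]
for an absolute constant $c_0>0$. Replacing $x_n$ by $x$ multiplies the terms of
$\T_j$ by at most $e^{\varepsilon(j+1)}$. We take $\varepsilon=\min(1,c_0/2)$,
bound the contribution of $\T_0$ by \eqref{eq:mass}, and apply
Lemma~\ref{lem:sprinkle}.
\end{proof}

\subsection{Above the threshold}

\begin{theo}\label{theo:main}
For all large enough $n$ and all $l$, we have
$c\,e^{-20l/n^3}\leqslant1-p(n,l)\leqslant Ce^{-cl/n^3}$.
\end{theo}

\begin{proof}
For $l\leqslant n^{5/2}$, the lower bound follows from
Proposition~\ref{prop:below}. For larger $l$, the braids which omit
$\sigma_{n-1}$ have proportion
$N_{n-1}(l)/N_n(l)\geqslant c\,(x_n/x_{n-1})^l$. We conclude by
Lemma~\ref{lem:growth}(i), since $2\pi^2<20$.

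For the upper bound, we may assume $l\geqslant n^3$. Let $0<\delta\leqslant1$,
and call $t\in\T$ \emph{rich} if $W(t)\leqslant\delta$. The empty word is not
rich. We evaluate all series at the point $x$ of Proposition~\ref{prop:key}. The
words of $\T$ which are not rich have series at most $C/\delta$.

Let $E$ be the set of words of $\T$ which are not a concatenation of two rich
words. Suppose that $t\in E$ is rich. Write $t=t_1t_2$ with $t_2\in\T$, and with
$t_1$ rich and as short as possible. Then $t_2$ is not rich. Cutting $t_1$ at its
last $\sigma_{n-1}$ gives $t_1=t'\sigma_{n-1}t''$, where $t'\in\T$ is not rich,
by minimality. The normal word $t''$ contains no $\sigma_{n-1}$, and it is empty
or begins with $\sigma_{n-2}$. Such words have series
$Z_{n-1}/Z_{n-2}\leqslant C$. Thus $E$ has series at most $C/\delta^2$.

Write the normal word of a braid with $l$ crossings as $ut$, where $u$ contains
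no $\sigma_{n-1}$ and $t\in\T$. By Lemma~\ref{lem:extract}, the proportion of
braids with $t\in E$ is at most $C\delta^{-2}e^{-\varepsilon l/n^3}$. If
$t\notin E$, the clasps of $ut$ can be divided into an initial and a final part,
each with $W\leqslant\delta$. By Lemma~\ref{lem:moves}(i), the normal words of
length $l$ form a union of equivalence classes. Applying
Proposition~\ref{prop:criterion} to each class which admits such a division, we
obtain
\[ 1-p(n,l)\leqslant2\delta+C\delta^{-2}e^{-\varepsilon l/n^3}. \]
It remains to take $\delta=e^{-\varepsilon l/(3n^3)}$.
\end{proof}

\subsection{Balls and closures}

Every element of $\mcg(D_n)$ has a unique positive representative which does not
have $\Delta^2$ as a prefix, and this is its shortest positive representative.

\begin{cor}\label{cor:ball}
Among the elements of $\mcg(D_n)$ which are products of at most $l$ of the
half-twists $\sigma_1,\dots,\sigma_{n-1}$, the proportion of pseudo-Anosov
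elements is at least $1-Ce^{-cl/n^3}$. It tends to $0$ if $n\to\infty$ and
$l=o(n^3)$.
\end{cor}

\begin{proof}
Let $l\geqslant n^3$. By Lemma~\ref{lem:growth}(iii),
$N_n(j)\leqslant Cx_n^{l-j}N_n(l)$ for $j\leqslant l$, and $x_n$ is bounded away
from $1$. So the ball has at least $N_n(l)-N_n(l-n(n-1))\geqslant N_n(l)/2$
elements. Summing the bound of Theorem~\ref{theo:main} over $j\leqslant l$ shows
that at most $Ce^{-cl/n^3}N_n(l)$ of them are not pseudo-Anosov. The second
assertion follows from Proposition~\ref{prop:below}, applied to the lengths
$j\leqslant l$, because the positive braids which omit a generator have distinct
images in $\mcg(D_n)$.
\end{proof}

\begin{cor}\label{cor:link}
The closure of a uniformly random positive $n$-braid with $l$ crossings is a
hyperbolic link with probability at least $1-Ce^{-cl/n^3}$. If $n\to\infty$ and
$l=o(n^3)$, it is a split link with probability tending to $1$.
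\end{cor}

\begin{proof}
The second assertion is Proposition~\ref{prop:below}. For the first, we use three
known results. A pseudo-Anosov braid with fractional Dehn twist coefficient
greater than $1$ has hyperbolic closure \cite[Theorem~8.4]{IK}. A braid greater
than $\Delta^4$ in the Dehornoy order has coefficient at least $2$ \cite{Mal}. A
positive braid not greater than $\Delta^4$ is a product of at most six factors
which alternately omit $\sigma_{n-1}$ and $\sigma_1$: the length of the
alternating decomposition is nondecreasing for the order, and equals $6$ for
$\Delta^4$ \cite{De}.

Write such a braid as $w_0w_1\cdots w_6$, where the even factors omit
$\sigma_{n-1}$, the odd factors omit $\sigma_1$, and $(|w_0|,|w_1|,\dots)$ is
lexicographically greatest. As in Lemma~\ref{lem:sweeps}, only one generator can
be a prefix of each of $w_1,\dots,w_6$. So the series of these braids is bounded,
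coefficient by coefficient, by $Z_{n-1}\,(Z_{n-1}/Z_{n-2})^6$. By
Lemma~\ref{lem:extract} with $\varepsilon=1$, their proportion is at most
$Ce^{-l/n^3}$. Theorem~\ref{theo:main} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGJM} S.~Abbes, S.~Gou\"ezel, V.~Jug\'e, J.~Mairesse, \emph{Uniform measures on braid monoids and dual braid monoids}, arXiv:1607.00565.
\bibitem{Be} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).
\bibitem{BBF} M.~Bestvina, K.~Bromberg, K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
\bibitem{Ca} S.~Caruso, \emph{On the genericity of pseudo-Anosov braids I: rigid braids}, arXiv:1306.3757.
\bibitem{CW} S.~Caruso, B.~Wiest, \emph{On the genericity of pseudo-Anosov braids II: conjugations to rigid braids}, arXiv:1309.6137.
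\bibitem{Ch} I.~Choi, \emph{Counting pseudo-Anosovs as weakly contracting isometries}, arXiv:2408.00603.
\bibitem{CLM} M.~Clay, C.~Leininger, J.~Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).
\bibitem{De} P.~Dehornoy, \emph{Alternating normal forms for braids and locally Garside monoids}, arXiv:math/0702592.
\bibitem{DY} L.~Ding, W.~Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.
\bibitem{EM} E.~Elrifai, H.~Morton, \emph{Algorithms for positive braids}, Quart. J. Math. 45 (1994).
\bibitem{FG} R.~Flores, J.~Gonz\'alez-Meneses, \emph{On the growth of Artin--Tits monoids and the partial theta function}, arXiv:1808.03066.
\bibitem{GG} V.~Gebhardt, J.~Gonz\'alez-Meneses, \emph{Generating random braids}, arXiv:1112.5485.
\bibitem{GT} V.~Gebhardt, S.~Tawn, \emph{Normal forms of random braids}, arXiv:1302.6676.
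\bibitem{Go} S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022).
\bibitem{IK} T.~Ito, K.~Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, arXiv:1208.1559.
\bibitem{Mah} J.~Maher, \emph{Random walks on the mapping class group}, Duke Math. J. 156 (2011).
\bibitem{Mal} A.~Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. 16 (2005).
\bibitem{MM} H.~Masur, Y.~Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem{Pr} T.~Prellberg, \emph{The combinatorics of the leading root of the partial theta function}, arXiv:1210.0095.
\bibitem{RT} L.~Robitaille, M.-T.~Q.~Trinh, \emph{Simple braids tend toward positive entropy}, arXiv:2312.00753.
\bibitem{Sa} A.~Samorodnitsky, \emph{An improved bound on $\ell_q$ norms of noisy functions}, arXiv:2010.02721; see also arXiv:1809.09696.
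\bibitem{Si} A.~Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. 742 (2018).
\bibitem{So} A.~Sokal, \emph{The leading root of the partial theta function}, arXiv:1106.1003.
\end{thebibliography}

\end{document}
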